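\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{iTheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\title{Jellyfish and the invariants of $F_4$ and $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a first fundamental theorem for $F_4$: the invariants of any number of elements of the Albert algebra are generated by the trace and two alternating forms, of degrees $9$ and $17$, evaluated at Jordan products. In particular they are generated by traces of multiplication operators. We also give a first fundamental theorem for $E_6$, and show that operator traces do not suffice for $E_6$, $E_7$ or $E_8$.
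\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. The conjugation invariants of several matrices are generated by traces of products \cite{Procesi}, and so are the $G_2$-invariants of several octonions \cite{Schwarz}. The next case is the Albert algebra $J$, the $27$-dimensional exceptional Jordan algebra, whose automorphism group $G$ has type $F_4$. Write $t$ for the trace of $J$ and $L_x$ for multiplication by $x$. A \emph{word} is a nonempty product of variables $x_1,\dots,x_m\in J$, with any bracketing. An \emph{operator trace} is a function $\Tr(L_{w_1}\cdots L_{w_d})$, where the $w_i$ are words. A problem going back to work of Iltyakov, Polikarpov and Shestakov in the 1990s asks whether the operator traces generate $\C[J^m]^G$ (see \S\ref{earlier}).

We solve this problem using an idea from Comes' work on the alternating group \cite{Comes}. Partition diagrams describe the invariants that can be built from the product and trace of the commutative algebra $\C^n$. To reach all invariants of $A_n$, Comes adjoins the determinant, drawn as a jellyfish. A jellyfish vanishes when two of its legs are joined, and diagrams with at most one jellyfish span the invariants. It turns out that the same holds with $J$ in place of $\C^n$, provided we allow three species of jellyfish:
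\begin{equation}\label{jd}
j_d(x_1,\dots,x_d)=\sum_{\sigma\in S_d}(-1)^\sigma\Tr\bigl(L_{x_{\sigma(1)}}\cdots L_{x_{\sigma(d)}}\bigr)\quad(d=9,17),
\qquad j_{26}=j_9\wedge j_{17}.
\end{equation}
We also put $j_0=1$.

\begin{iTheorem}\label{F4}
For every $m$, the algebra $\C[J^m]^G$ is spanned by the functions
\begin{equation}\label{diagram}
j_d(u_1,\dots,u_d)\,t(w_1)\cdots t(w_s),\qquad d\in\{0,9,17,26\},\quad s\geq0,
\end{equation}
where the $u_i$ and $w_i$ are words. Hence it is generated by the values of $t$, $j_9$ and $j_{17}$ at words. In particular, it is generated by operator traces.
\end{iTheorem}

Neither $j_9$ nor $j_{17}$ can be left out (Remark \ref{sharp}).

Now let $E\supset G$ be the group of type $E_6$ that preserves the cubic norm of $J$. There are equivariant cross products $J\otimes J\to J^*$ and $J^*\otimes J^*\to J$. A \emph{cross word} is an expression built from vector and covector variables using these two operations. In \S\ref{E6 jellyfish} we define an explicit finite set of multilinear $E$-invariants, the \emph{basic jellyfish}. Each is alternating in all of its vectors or in all of its covectors.

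\begin{iTheorem}\label{E6}
For all $m$ and $n$, the algebra $\C[J^m\oplus(J^*)^n]^E$ is generated by the values of the basic jellyfish at cross words.
\end{iTheorem}

One basic jellyfish is the determinant of $27$ vectors. It obstructs generation by traces in all the remaining exceptional types. To state this without choosing a particular algebra or triple system, let $A$ be a self-dual module. A \emph{$b$-loop invariant} is a function on $A^m$ obtained by contracting variables and invariant tensors of order at most $4$ along a connected graph with first Betti number $b$. An operator trace for any invariant binary or ternary operations is a $1$-loop invariant.

\begin{iTheorem}\label{negative}
Let $\Gamma$ be $E_6$, $E_7$ or $E_8$, and let $A$ be $J\oplus J^*$, the $56$-dimensional module or the adjoint module, respectively. For $m\geq35$, the algebra $\C[A^m]^\Gamma$ is not generated by the $b$-loop invariants with $b\leq2$.
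\end{iTheorem}

Thus $G_2$ and $F_4$ are exactly the exceptional groups whose vector invariants are generated by operator traces. We do not give generators for $E_7$ or $E_8$, and we do not describe the relations among our generators.

\subsection{Earlier work}\label{earlier}
Iltyakov and Shestakov showed that traces generate the field of rational $F_4$-invariants \cite{IS}. Elduque and Iltyakov showed, for each exceptional group, that the polynomial invariants are integral over the trace polynomials \cite{EI}. Equality of the two algebras for $F_4$ is known when $m\leq2$ \cite{Polikarpov,Il95}. See also \cite{AL}, where equality of this kind is named after Artin, Procesi and Iltyakov. To our knowledge the case of general $m$ has remained open.

The best previous descriptions for all $m$ allow unrestricted contractions. Iltyakov obtains all invariants by applying Laplace operators \cite{Il98}. In diagrammatic terms, Gandhi, Savage and Zainoulline prove that the invariant tensors are spanned by arbitrary trivalent graphs \cite{GSZ}. Cycles of length at most five can be removed by explicit relations (see \cite{GSZ} and \cite[Ch.~19]{Cv}), and such relations have recently been studied by computer in \cite{Westbury}. Theorem \ref{F4} says that all cycles can be removed, apart from at most one antisymmetrized $9$-gon and at most one antisymmetrized $17$-gon.

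Besides the jellyfish, we borrow two ideas. The reduction to tensors killed by all contractions is Weyl's \cite{Weyl}; Lehrer and Zhang treat the determinant for $SO(n)$ as such a tensor in \cite{LZ}. The Casimir calculation in Proposition \ref{harmonic} follows the method of Kostant \cite{Kostant} and its Kac--Moody extension by Garland and Lepowsky \cite{GL}. The case of one column is Kostant's decomposition of $\Lambda J$.

\subsection{Outline}
In \S\ref{Albert} we collect the facts about $J$ that we need. In \S\ref{jellyfish} we explain why alternating forms must be added, and show that the forms (\ref{jd}) are nonzero. In \S\ref{section harmonic} we determine the tensors killed by all cross products and prove Theorem \ref{F4}. Theorems \ref{E6} and \ref{negative} are proved in \S\ref{type E}.

\section{The Albert algebra}\label{Albert}

The material in this section is standard. See \cite{Jacobson} for Jordan algebras and \cite[Ch.~X]{Helgason} for the symmetric pair $(E_6,F_4)$.

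\subsection{The groups $G$ and $E$}
The algebra $J$ consists of the Hermitian $3\times3$ matrices over the complex octonions. We write its Jordan product as $xy$, and put $V=\ker t$. One has $\Tr L_x=9\,t(x)$. If $J^*$ is identified with $J$ by the form $t(xy)$, the cross product is
\begin{equation}\label{cross}
x\times y=2xy-t(x)y-t(y)x+\bigl(t(x)t(y)-t(xy)\bigr)1 .
\end{equation}

The groups $G\subset E$ are connected; let $\ff\subset\fe$ be their Lie algebras. We choose a Cartan subalgebra and a Borel subalgebra $\fb$ of $\fe$ adapted to an Iwasawa decomposition of this symmetric pair, which has type EIV. We number the simple roots as Bourbaki does, so that $\alpha_1,\alpha_3,\alpha_4,\alpha_5,\alpha_6$ form a path and $\alpha_2$ is joined to $\alpha_4$. Then
\begin{equation}\label{Iwasawa}
\fe=\ff+\fb\qquad\text{and}\qquad\fd\subset\ff,
\end{equation}
where $\fd\cong\mathfrak{so}_8$ is generated by the root spaces of $\pm\alpha_2,\dots,\pm\alpha_5$. Let $M(\mu)$ be the irreducible $E$-module of highest weight $\mu$. We have $J=M(\omega_1)$, $J^*=M(\omega_6)$ and $\fe=M(\omega_2)$.

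\subsection{The weights of $J$}
Normalize the inner product so that roots have squared length $2$. The set $\Pi$ of weights of $J$ has $27$ elements, each of squared length $4/3$. Fix a weight vector $v_\eps$ for each $\eps\in\Pi$. Two distinct weights have inner product $1/3$ or $-2/3$; we call them \emph{adjacent} or \emph{opposite} accordingly. They are adjacent exactly when their difference is a root, and every weight is adjacent to $16$ others.

For a root $\alpha$ we have $(\eps,\alpha)\in\{0,\pm1\}$, and $\eps+\alpha\in\Pi$ exactly when $(\eps,\alpha)=-1$. Let $\ell(\eps)$ be the number of positive roots $\alpha$ with $\eps+\alpha\in\Pi$. Summing $(\eps,\alpha)$ over the positive roots gives
\begin{equation}\label{level}
(\eps,2\rho)=16-2\ell(\eps).
\end{equation}

\subsection{The Casimir operator}
The Casimir operator acts on $M(\mu)$ by $c(\mu)=(\mu,\mu+2\rho)$, so it acts on $J$ by $52/3$. On $J^{\otimes k}$ it equals $\frac{52}{3}k+2\sum_{a<b}\Omega_{ab}$, where $\Omega_{ab}$ is the split Casimir operator in positions $a$ and $b$. We have
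\[
S^2J=M(2\omega_1)\oplus J^*,\qquad \Lambda^2J=M(2\omega_1-\alpha_1).
\]
The kernel of the cross product is the sum of the two $351$-dimensional modules $M(2\omega_1)$ and $\Lambda^2J$. On these $\Omega$ acts by $4/3$ and $-2/3$, respectively. So if $s$ denotes the flip, then
\begin{equation}\label{Omega}
\Omega=s+\tfrac13\quad\text{on the kernel of the cross product.}
\end{equation}
We regard $\Lambda^kJ$ as a subspace of $J^{\otimes k}$. By (\ref{Omega}), the Casimir operator acts on it by the scalar
\begin{equation}\label{wedge}
\tfrac{52}{3}k-\tfrac43\tbinom k2=\tfrac23k(27-k).
\end{equation}

\subsection{Vectors fixed by $G$}
Call a dominant weight \emph{spherical} if it lies in $\Z_{\geq0}\omega_1+\Z_{\geq0}\omega_6$. The following is a case of the Cartan--Helgason theorem.

\begin{lemma}\label{spherical}
(1) A nonzero $G$-invariant functional on $M(\mu)$ does not vanish on the highest weight vector. Hence $\dim M(\mu)^G\leq1$.

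(2) $M(\mu)^G\neq0$ if and only if $\mu$ is spherical.
\end{lemma}

\begin{proof}
Let $v$ be the highest weight vector. By (\ref{Iwasawa}) we have $M(\mu)=U(\ff)v$, which gives (1). A nonzero invariant functional therefore restricts to a nonzero invariant functional on the irreducible $\fd$-module $U(\fd)v$. This module is then trivial, so $\mu$ is spherical.

Conversely, $J$ and $J^*$ carry nonzero $G$-invariant functionals. By (1), a tensor product of these is nonzero on the product of highest weight vectors in $J^{\otimes a}\otimes(J^*)^{\otimes b}$. That vector generates $M(a\omega_1+b\omega_6)$.
\end{proof}

\section{Jellyfish diagrams}\label{jellyfish}

\subsection{Motivation: what products and traces miss}\label{motivation}
Let $m_{ab}:J^{\otimes k}\to J^{\otimes(k-1)}$ multiply the factors in positions $a$ and $b$, and let $t_a:J^{\otimes k}\to J^{\otimes(k-1)}$ apply the trace in position $a$. Let $N_k$ be the common kernel of all these maps. Since the product is commutative,
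\[
\Lambda^kV\subseteq N_k\subseteq V^{\otimes k}.
\]
For $k>0$, every multilinear product of traces of words vanishes on $N_k$. So a nonzero invariant alternating form on $V$ cannot be expressed by such products. The next lemma shows that $N_k^G$ is the only obstruction.

\begin{lemma}\label{reduce}
Let $\phi_i:X\to Y_i$ be finitely many maps of finite-dimensional modules for a reductive group, with common kernel $N$. Suppose an invariant functional $f$ on $X$ vanishes on the invariant vectors of $N$. Then $f=\sum_if_i\circ\phi_i$ for some invariant functionals $f_i$ on $Y_i$.
\end{lemma}

\begin{proof}
By complete reducibility $f$ vanishes on $N$. It descends to $X/N$, which is a direct summand of $\bigoplus_iY_i$.
\end{proof}

\subsection{Definition of the diagrams}
A \emph{jellyfish diagram} of degree $k$ is a function (\ref{diagram}) in which each of $x_1,\dots,x_k$ occurs exactly once. We draw a product as a trivalent vertex, the trace as a dot, and $j_d$ as a jellyfish with $d$ legs. For example,
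\[
\begin{tikzpicture}[baseline=16pt,scale=0.55,thick]
\filldraw[fill=blue!40] (1,1.6) -- (6,1.6) to[out=90,in=0] (3.5,2.6) to[out=180,in=90] (1,1.6);
\draw (0.8,0)--(1.4,0.8)--(2,0) (1.4,0.8)--(1.4,1.6);
\draw (3,0)--(3,1.6) (5.6,0)--(5.6,1.6);
\node at (4.3,0.8) {$\cdots$};
\draw (7,0)--(7.5,0.6)--(8,0) (7.5,0.6)--(8,1.2)--(9,0) (8,1.2)--(8,1.9);
\fill (8,1.9) circle (4pt);
\end{tikzpicture}
\;=\;j_9(x_1x_2,x_3,\dots,x_{10})\,t\bigl((x_{11}x_{12})x_{13}\bigr).
\]
Jellyfish diagrams are $G$-invariant. If $D$ is one of degree $k-1$, then $D\circ m_{ab}$ and $D\circ t_a$ are jellyfish diagrams of degree $k$.

\subsection{The jellyfish are nonzero}

\begin{proposition}\label{nonzero}
The forms $j_9$ and $j_{17}$ have nonzero restrictions to $V$.
\end{proposition}

\begin{proof}
Let $e=\operatorname{diag}(0,0,1)$. In the Peirce decomposition $J=\C e\oplus T\oplus J_0$, the operator $L_e$ has eigenvalues $1,\frac12,0$, and the summands have dimensions $1,16,10$.

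The subalgebra $J_0$ has a basis $1-e,x_1,\dots,x_9$ with $x_a\in V$ and $x_ax_b=\delta_{ab}(1-e)$. Each $L_{x_a}$ kills $e$ and preserves $T$ and $J_0$. On $J_0$ it maps each of $\C(1-e)$ and $\langle x_1,\dots,x_9\rangle$ into the other, so a product of nine such operators has trace zero there. On $T$ the operators $\gamma_a=2L_{x_a}$ satisfy $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$. A $16$-dimensional module for this Clifford algebra is irreducible, so the central element $\gamma_1\cdots\gamma_9$ acts by $\pm1$. Thus
\[
j_9(x_1,\dots,x_9)=\pm\,9!\cdot16/2^9\neq0 .
\]

Next let $y_1,\dots,y_{16}$ be a basis of $T\subset V$, and put
\[
\Sigma=\sum_{\sigma\in S_{16}}(-1)^\sigma L_{y_{\sigma(1)}}\cdots L_{y_{\sigma(16)}}
=2^{-8}\sum_{\sigma\in S_{16}}(-1)^\sigma R(y_{\sigma(1)},y_{\sigma(2)})\cdots R(y_{\sigma(15)},y_{\sigma(16)}),
\]
where $R(y,y')=[L_y,L_{y'}]$. For $y,y'\in T$ the operator $R(y,y')$ is a derivation that kills $e$. Hence $\Sigma$ kills $e$ and preserves $T$ and $J_0$. A $16$-cycle is odd, so $\Tr\Sigma=0$. A $17$-cycle is even, so
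\[
j_{17}(e-\tfrac13,y_1,\dots,y_{16})=17\Tr(L_e\Sigma)=\tfrac{17}{2}\Tr(\Sigma|_T).
\]

To evaluate this, note that $T$ is the complexified tangent space at $e$ of the Cayley plane $F_4/\mathrm{Spin}(9)$. The map $R$ is an equivariant map $\Lambda^2T\to\mathfrak{so}_9$. It is nonzero: for $y$ and $y'$ in the off-diagonal positions $13$ and $23$, the derivation $R(y,y')$ sends $\operatorname{diag}(1,0,0)$ to $-\frac12yy'$. As $\Lambda^2T$ is the sum of irreducible modules of dimensions $36$ and $84$, the map $R$ is a nonzero multiple of the Riemannian curvature.

By Chern--Weil theory, $\Tr(\Sigma|_T)$ is therefore a nonzero multiple of the value at $e$ of an invariant $16$-form that represents the Newton polynomial
\[
p_1^4-4p_1^2p_2+2p_2^2+4p_1p_3-4p_4
\]
in the Pontryagin classes. Borel and Hirzebruch \cite[\S19]{BH} showed that the total Pontryagin class of the Cayley plane is $1+6u+39u^2$, where $u$ generates $H^8$ and $u^2$ generates $H^{16}$. The class above is $(72-156)u^2\neq0$. So the invariant form is nonzero at $e$.
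\end{proof}

\section{Harmonic tensors and the invariants of $F_4$}\label{section harmonic}

Call a tensor in $J^{\otimes k}$ \emph{harmonic} if it is killed by the cross product in every pair of positions. The harmonic tensors form an $E\times S_k$-module $H_k$, and $N_k\subseteq H_k$ by (\ref{cross}). We first determine $H_k$, using the larger group $E$, and then locate $N_k^G$ inside it.

\subsection{Chains}
For $I\subseteq\Pi$ put $v_I=\bigwedge_{\eps\in I}v_\eps$, in some fixed order, and $\mu(I)=\sum_{\eps\in I}\eps$. Call $I$ an \emph{ideal} if it contains every weight of $J$ of the form $\eps+\alpha$ with $\eps\in I$ and $\alpha$ a positive root. In that case $v_I$ is a highest weight vector, so $\mu(I)$ is dominant.

A \emph{chain} is a sequence $\bI=(I_1,\dots,I_r)$ of $r\geq0$ nonempty ideals, called its \emph{columns}, such that
\begin{itemize}
\item $I_1\supseteq I_2\supseteq\dots\supseteq I_r$, and
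\item for $a\neq b$, no weight in $I_a$ is opposite to a weight in $I_b$.
\end{itemize}
Its \emph{size} is $k=\sum|I_a|$ and its \emph{weight} is $\sum\mu(I_a)$. The highest weight vector $v_{\bI}=v_{I_1}\otimes\dots\otimes v_{I_r}$ generates an irreducible submodule $M_{\bI}$ of $J^{\otimes k}$.

Let $\lambda$ be a partition of $k$ with column lengths $k_1\geq\dots\geq k_r$. Write $H^\lambda$ for the intersection of $\Lambda^{k_1}J\otimes\dots\otimes\Lambda^{k_r}J$ with the $\lambda$-isotypic component of the $S_k$-module $H_k$. This is an $E$-module. The Specht module of shape $\lambda$ contains the sign representation of $S_{k_1}\times\dots\times S_{k_r}$. Hence every irreducible $S_k$-submodule of $H_k$ of type $\lambda$ contains a nonzero vector of $H^\lambda$.

\begin{proposition}\label{harmonic}
(1) A highest weight vector of weight $\mu$ in $H^\lambda$ is a linear combination of vectors $v_{\bI}$, where $\bI$ is a chain of weight $\mu$ with $|I_a|=k_a$.

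(2) The space of highest weight vectors of weight $\mu$ in $H_k$ is spanned by the $\sigma v_{\bI}$, where $\sigma\in S_k$ and $\bI$ is a chain of size $k$ and weight $\mu$.
\end{proposition}

\begin{proof}
(1) The given vector is a combination of vectors $v_{I_1}\otimes\dots\otimes v_{I_r}$, where the $I_a$ are subsets of $\Pi$ with $|I_a|=k_a$ and $\sum\mu(I_a)=\mu$. We show that every such sequence of subsets is a chain, by computing $c(\mu)$ in two ways. Put
\[
\Delta=\tfrac12\Bigl(c(\mu)-\tfrac{52}{3}k-\tfrac23\tbinom k2\Bigr).
\]
By (\ref{Omega}), $\Delta$ is the eigenvalue of the sum of all transpositions on our vector. This is the sum of the contents of the boxes of $\lambda$, so
\begin{equation}\label{first}
\Delta=\sum_b(b-1)k_b-\sum_a\binom{k_a}2=\sum_{a<b}|I_b|-\sum_a\binom{k_a}2 .
\end{equation}

Now expand $(\mu,\mu+2\rho)$ directly, using (\ref{level}). The number $(\eps,\eps')-\frac13$ is $1$, $0$ or $-1$ according as $\eps$ and $\eps'$ are equal, adjacent or opposite. Let $\adj(I)$ be the number of unordered adjacent pairs in $I$, and let $\ell(I)=\sum_{\eps\in I}\ell(\eps)$. Let $o$ be the number of opposite pairs in $I_a\times I_b$, summed over $a<b$. We obtain
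\begin{equation}\label{second}
\Delta=\sum_{a<b}|I_a\cap I_b|-\sum_a\Bigl(\binom{k_a}2-\adj(I_a)\Bigr)-o-\sum_a\ell(I_a).
\end{equation}
Subtracting (\ref{second}) from (\ref{first}) gives
\[
\sum_a\bigl(\ell(I_a)-\adj(I_a)\bigr)+\sum_{a<b}|I_b\setminus I_a|+o=0 .
\]
The number $\ell(I)-\adj(I)$ counts the pairs $(\eps,\alpha)$ with $\eps\in I$, $\alpha$ a positive root and $\eps+\alpha\in\Pi\setminus I$. So all the terms are nonnegative, and they all vanish. This says precisely that $(I_1,\dots,I_r)$ is a chain.

(2) Each $v_{\bI}$ is harmonic. Indeed, a cross product within a column vanishes because the cross product is symmetric. If $v_\eps\times v_{\eps'}\neq0$, then $\eps+\eps'$ has squared length $4/3$, so $\eps$ and $\eps'$ are opposite. Hence cross products between different columns vanish too. Conversely, the highest weight vectors of weight $\mu$ in $H_k$ form an $S_k$-module. Each irreducible summand of it is generated by a vector in some $H^\lambda$, to which (1) applies.
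\end{proof}

\subsection{Spherical ideals}
Call an ideal $I$ \emph{spherical} if $\mu(I)$ is spherical.

\begin{lemma}\label{ideals}
A spherical ideal is determined by its size, which belongs to
\begin{equation}\label{sizes}
\{0,1,9,10,17,18,26,27\}.
\end{equation}
If its size exceeds $1$, it contains two opposite weights.
\end{lemma}

\begin{proof}
Let $\Pi_{pq}$ be the set of $\eps\in\Pi$ for which $\alpha_1$ and $\alpha_6$ have coefficients $p$ and $q$ in $\omega_1-\eps$. The nonempty sets and their sizes are
\[
\begin{array}{cccccc}
\Pi_{00}&\Pi_{10}&\Pi_{20}&\Pi_{11}&\Pi_{21}&\Pi_{22}\\
1&8&1&8&8&1
\end{array}
\]
They correspond to the three diagonal and three off-diagonal entries of a Hermitian matrix, and each is one orbit of the Weyl group of $\fd$. If $I$ is spherical, then $\fd$ kills $v_I$, so $I$ is a union of these orbits.

Every weight of $J$ can be raised to the highest weight, and lowered to the lowest, by steps along simple roots. A step that leaves an orbit changes one of $p,q$ by $1$. It follows that such steps join $\Pi_{00}$ to $\Pi_{10}$, join $\Pi_{10}$ to each of $\Pi_{20}$ and $\Pi_{11}$, join each of those to $\Pi_{21}$, and join $\Pi_{21}$ to $\Pi_{22}$. So $I$ is the union of an initial segment of the displayed list, possibly after $\Pi_{20}$ and $\Pi_{11}$ are interchanged. There are eight such unions, and they have the sizes (\ref{sizes}).

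If $|I|>1$, then $I\supseteq\Pi_{10}$. Two weights in $\Pi_{10}$ whose restrictions to $\fd$ are negatives of each other differ by a vector of squared length $4$, so they are opposite.
\end{proof}

\begin{proposition}\label{only jellyfish}
We have $N_k^G=(\Lambda^kV)^G$. This space is zero unless $k\in\{0,9,17,26\}$. In those cases it is a line on which $j_k$ does not vanish.
\end{proposition}

\begin{proof}
Take an irreducible $S_k$-submodule of $N_k^G$, of type $\lambda$, and a nonzero vector $w$ in it that lies in $H^\lambda$. The projections of $w$ give a nonzero $G$-fixed vector in every irreducible summand of $U(\fe)w$. By Lemma \ref{spherical}, all these summands have spherical highest weights.

The columns of a chain have dominant weights, so a chain of spherical weight has spherical columns. By Lemma \ref{ideals}, there is at most one such chain $\bI=(I_1,\dots,I_r)$ with the column lengths of $\lambda$. Proposition \ref{harmonic}(1) now shows that $U(\fe)w=M_{\bI}$. In particular $M_{\bI}^G=\C w$.

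Suppose that $r\geq2$. Since $I_r\subseteq I_1$, no two weights in $I_r$ are opposite, and so $I_r=\{\omega_1\}$ by Lemma \ref{ideals}. Thus $M_{\bI}\subseteq M_{\bI'}\otimes J$, where $\bI'=(I_1,\dots,I_{r-1})$. The weight of $\bI'$ is spherical, so $M_{\bI'}$ has a nonzero $G$-invariant functional $\varphi$. By Lemma \ref{spherical}(1),
\[
(\varphi\otimes t)(v_{\bI})=\varphi(v_{\bI'})\,t(v_{\omega_1})\neq0 .
\]
So $\varphi\otimes t$ restricts to a nonzero invariant functional on $M_{\bI}$, and it cannot vanish on $w$. This contradicts $w\in V^{\otimes k}$. Hence $r\leq1$, which proves that $N_k^G=(\Lambda^kV)^G$.

We have $\Lambda^kJ=H^{(1^k)}$. By Proposition \ref{harmonic}(1) and Lemmas \ref{spherical} and \ref{ideals}, the space $(\Lambda^kJ)^G$ has dimension at most $1$, and it is zero unless $k$ belongs to (\ref{sizes}). The $G$-module $\Lambda^kV$ is a summand of both $\Lambda^kJ$ and $\Lambda^{k+1}J$. So $(\Lambda^kV)^G$ has dimension at most $1$, and it is zero unless $k\in\{0,9,17,26\}$.

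The case $k=0$ is trivial, and Proposition \ref{nonzero} settles $k=9$ and $k=17$. The wedge product $\Lambda^9V^*\times\Lambda^{17}V^*\to\Lambda^{26}V^*\cong\C$ is a $G$-invariant perfect pairing, so it remains perfect on invariants. These are the lines spanned by the restrictions of $j_9$ and $j_{17}$. Therefore $j_{26}$ is nonzero on $\Lambda^{26}V$.
\end{proof}

The degrees $0,9,17,26$ are those of the cohomology of the compact symmetric space $E_6/F_4$, which is classically identified with $(\Lambda V^*)^G$. The new part of the proposition is its first sentence.

\subsection{Proof of Theorem \ref{F4}}
We show by induction on $k$ that jellyfish diagrams span $\Hom_G(J^{\otimes k},\C)$. This is clear for $k=0$. Let $f$ be an invariant of degree $k>0$. By Proposition \ref{only jellyfish} we may assume that $f$ vanishes on $N_k^G$, after subtracting a multiple of $j_k$ if $k\in\{9,17,26\}$. Lemma \ref{reduce} then gives
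\[
f=\sum_{a<b}f_{ab}\circ m_{ab}+\sum_af_a\circ t_a
\]
with $f_{ab}$ and $f_a$ invariant of degree $k-1$. By induction, the right side is a combination of jellyfish diagrams.

In characteristic zero, every multihomogeneous invariant is obtained from its full polarization by identifying variables. So the functions (\ref{diagram}) span $\C[J^m]^G$. The remaining assertions follow from (\ref{jd}) and $t(w)=\frac19\Tr L_w$. \qed

\begin{remark}\label{sharp}
Consider a multilinear product of values of $t$, $j_9$ and $j_{17}$ at words. It vanishes on $\Lambda^kV$ if it involves $t$ or a word of length greater than one. Since $17$ is not a multiple of $9$, Proposition \ref{nonzero} shows that neither $j_9$ nor $j_{17}$ is generated by $t$ and the other. On the other hand, every invariant of degree at most $8$ is a polynomial in the $t(w)$.
\end{remark}

\section{The invariants in type $E$}\label{type E}

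\subsection{The basic jellyfish}\label{E6 jellyfish}
We identify the multilinear $E$-invariants of $p$ vectors and $q$ covectors with $\Hom_E(J^{\otimes p},J^{\otimes q})$. Fix a Hermitian inner product on $J$ that is invariant under a compact form of $E$. Orthogonal complements of submodules of $J^{\otimes p}$ are then submodules.

Let $\bI$ and $\bK$ be chains of the same weight, of sizes $p$ and $q$. Define
\[
j_{\bI,\bK}:J^{\otimes p}\to J^{\otimes q}
\]
to be the equivariant map that sends $v_{\bI}$ to $v_{\bK}$ and kills the orthogonal complement of $M_{\bI}$. We call $j_{\bI,\bK}$ a \emph{basic jellyfish} if $\bI$ or $\bK$ has at most one column. For example, $\bI=\bK=(\{\omega_1\})$ gives the pairing of a vector with a covector. Taking $\bI=(\Pi)$ and $\bK$ empty gives the determinant.

By (\ref{wedge}), the only nonempty ideal of weight zero is $\Pi$, and it cannot be a column of a chain with several columns. So only finitely many chains have a given weight, and there are finitely many basic jellyfish.

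\begin{remark}
The following enumeration is not needed in the proofs. There are $55$ nonempty ideals, and each gives a basic jellyfish with $\bI=\bK$. Comparing their weights gives sixteen further pairs, up to interchanging $\bI$ and $\bK$. Their column sizes are
\[
\begin{array}{llll}
(9\mid3,3)&(11\mid7,1)&(12\mid2,2,2)&(13\mid5,1,1)\\
(15\mid12)&(15\mid3,1,1,1)&(16\mid5,2)&(17\mid1,1,1,1,1)\\
(18\mid9)&(18\mid3,3)&(18\mid4,1,1)&(20\mid3,1,1)\\
(21\mid6)&(22\mid2,2)&(24\mid3)&(27\mid\varnothing).
\end{array}
\]
We do not claim that the basic jellyfish form a minimal system.
\end{remark}

\begin{lemma}\label{cancel}
Two chains of the same weight, each with at least two columns, have the same last column.
\end{lemma}

\begin{proof}
The four highest weights of $J$ are
\[
\eps_1=\omega_1,\quad\eps_2=\omega_3-\omega_1,\quad\eps_3=\omega_4-\omega_3,\quad\eps_4=\omega_2+\omega_5-\omega_4 .
\]
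The differences $\beta_n=\eps_n-\eps_{n+1}$ are $\alpha_1,\alpha_3,\alpha_4$. Every other weight of $J$ is reached from $\eps_4$ by subtracting simple roots. So for $n\leq4$, an ideal with at least $n$ elements contains $\eps_1,\dots,\eps_n$.

Let $(I_1,\dots,I_r)$ be a chain of weight $\mu$ with $r\geq2$. No weight in any column is opposite to a weight in $I_r$. Suppose that $n\leq3$ and $|I_r|>n$. If $\eps\in I_a$ and $(\eps,\beta_n)=1$, then
\[
(\eps,\eps_n)=(\eps,\eps_{n+1})+1\geq\tfrac43 ,
\]
so $\eps=\eps_n$ and $\eps-\beta_n=\eps_{n+1}\in I_a$. If $\eps\in I_a$ and $(\eps,\beta_n)=-1$, then $\eps+\beta_n\in I_a$ because $I_a$ is an ideal. Thus every column is stable under the reflection in $\beta_n$, and $(\mu,\beta_n)=0$. If instead $|I_r|=n\leq3$, then $(\mu,\beta_n)\geq(\mu(I_r),\beta_n)=1$. Hence $\mu$ determines whether $|I_r|\leq3$, and in that case it determines $I_r$.

Now suppose that $|I_r|\geq4$. Any weight $\eps$ in a column, other than $\eps_1,\dots,\eps_4$, is adjacent to all four of them. Since $\omega_4=\eps_1+\eps_2+\eps_3$, we get $(\eps,\omega_4)=1=(\eps_4,\omega_4)$. So $\eps_4-\eps$ is a positive root that does not involve $\alpha_4$ and has inner product $1$ with $\eps_4$. This root is $\alpha_5$, $\alpha_5+\alpha_6$ or $\alpha_2$, and so $\eps$ is one of
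\[
\eta_1=\omega_2-\omega_5+\omega_6,\qquad\eta_2=\omega_2-\omega_6,\qquad\eta_3=\omega_5-\omega_2 .
\]
Let $n_i$ be the number of columns containing $\eta_i$. The tuple $(r,n_1,n_2,n_3)$ determines the chain, and $\mu=r(\omega_2+\omega_5)+\sum n_i\eta_i$. Two tuples that give the same $\mu$ differ by an integer multiple of $(-1,2,2,3)$. If they are distinct, one of them has $n_1\geq2$ and $n_3\geq3$. This is impossible, because $\eta_1$ and $\eta_3$ are opposite. So in this case $\mu$ determines the whole chain.
\end{proof}

\subsection{Proof of Theorem \ref{E6}}
Let $\mathcal S$ be the span of the multilinear products of values of basic jellyfish at cross words. It is closed under permuting variables, taking tensor products, and substituting a cross product for a variable. By polarization it suffices to show that every $f\in\Hom_E(J^{\otimes p},J^{\otimes q})$ lies in $\mathcal S$. We use induction on $p+q$.

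Let $\pi_k$ be the orthogonal projection of $J^{\otimes k}$ onto $H_k$. The inner product gives a conjugate-linear bijection $J\to J^*$. It matches the kernels of the two cross products, since each kernel is the sum of the two $351$-dimensional summands. Hence the common kernel of all cross products on $J^{\otimes p}\otimes(J^*)^{\otimes q}$ is $H_p\otimes\overline{H_q}$, where $\overline{H_q}$ is the image of $H_q$. The multilinear form corresponding to $f-\pi_qf\pi_p$ vanishes on this kernel. A cross product lowers the total degree by one, so Lemma \ref{reduce} and induction give
\begin{equation}\label{congruence}
f\equiv\pi_qf\pi_p\pmod{\mathcal S}.
\end{equation}

An equivariant map $H_p\to H_q$ amounts to a linear map between the spaces of highest weight vectors of each weight $\mu$. If $\bI$ and $\bK$ have weight $\mu$, then $j_{\bI,\bK}$ acts in weight $\mu$ as a nonzero multiple of $u\mapsto\langle u,v_{\bI}\rangle v_{\bK}$, and it acts as zero in the other weights. By Proposition \ref{harmonic}(2), the map $\pi_qf\pi_p$ is therefore a combination of maps $\tau j_{\bI,\bK}\sigma$ with $\sigma\in S_p$ and $\tau\in S_q$. Only those weights $\mu$ are needed for which $M(\mu)$ occurs in the image of $f$.

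It remains to show that $j_{\bI,\bK}\in\mathcal S$ for chains of sizes $p$ and $q$. We use a second induction, on their weight $\mu$ in the dominance order. If $j_{\bI,\bK}$ is not basic, then $\bI=(\bI',C)$ and $\bK=(\bK',C)$ for some ideal $C$, by Lemma \ref{cancel}. The map
\[
g=j_{\bI',\bK'}\otimes j_{(C),(C)}
\]
is a product of invariants of smaller degree, so it lies in $\mathcal S$. It sends $v_{\bI}$ to $v_{\bK}$ and kills the orthogonal complement of $M_{\bI'}\otimes M_{(C)}$. This tensor product is the sum of $M_{\bI}$ and irreducible modules with highest weights less than $\mu$. So the image of $g-j_{\bI,\bK}$ involves only highest weights less than $\mu$. By (\ref{congruence}), the previous paragraph and the second induction, $g-j_{\bI,\bK}\in\mathcal S$. \qed

\subsection{Proof of Theorem \ref{negative}}
In each case there is a tuple $a\in A^h$, with $h\leq8$, whose $\Gamma$-orbit is closed and whose stabilizer is $E$. For $E_6$ take the empty tuple. For $E_7$ take a vector on which the quartic invariant is nonzero \cite{Haris}. For $E_8$ take a basis of the first summand of $\mathfrak{sl}_3\oplus\fe\subset\mathfrak e_8$. Its centralizer is $E$, and its orbit is closed because it spans a semisimple subalgebra \cite{Richardson}. In all three cases, the $E$-module $A$ is a sum of copies of $\C$, $J$, $J^*$ and $\fe$, and it contains a copy of $J$. Fix one, together with an $E$-equivariant projection onto it.

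Since $\Gamma$ is reductive, restriction to the closed subset $\Gamma a\times A^{27}$ maps $\C[A^{h+27}]^\Gamma$ onto
\[
\C[\Gamma a\times A^{27}]^\Gamma=\C[A^{27}]^E .
\]
So there is a $\Gamma$-invariant $F$, multilinear in its last $27$ arguments, with
\[
F(a,x_1,\dots,x_{27})=\det(x_1,\dots,x_{27})\qquad(x_i\in J).
\]
Suppose that the invariants with at most two loops generate $\C[A^m]^\Gamma$ for some $m\geq35$. Then $F$ is a combination of products of such invariants, with each $x_i$ occurring exactly once in each product. We get a contradiction by showing that every such product, evaluated at $a$, vanishes on $\Lambda^{27}J$.

If some factor contains exactly $k$ of the $x_i$ with $0<k<27$, it defines an $E$-invariant functional on $J^{\otimes k}$. This vanishes on $\Lambda^kJ$ by (\ref{wedge}), and we are done.

Otherwise one factor contains all the $x_i$. In its graph the variables are univalent vertices, and all other vertices have valence at most $4$. Choose a spanning tree rooted at a univalent vertex. Among the vertices whose subtree contains at least seven of the $x_i$, take one farthest from the root. It is not the root and it has at most three children, so its subtree contains $k$ of the $x_i$ with $7\leq k\leq18$. At most two edges of the graph lie outside the spanning tree. So the subtree is joined to the rest of the graph by $n\leq3$ edges. Contracting the tensors at its vertices gives an $E$-equivariant map $J^{\otimes k}\to A^{\otimes n}$.

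By (\ref{wedge}), the Casimir operator acts on $\Lambda^kJ$ by a scalar that is at least $280/3$. Each of the highest weights $\nu=0,\omega_1,\omega_6,\omega_2$ that can occur in $A$ satisfies $(\nu,\nu)\leq2$ and $(\nu,\rho)\leq11$. So the eigenvalues of the Casimir operator on $A^{\otimes n}$ are at most
\[
2n^2+22n\leq84<280/3 .
\]
The map therefore vanishes on $\Lambda^kJ$, and the product vanishes on $\Lambda^{27}J$. \qed

\end{document}
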